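\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conj}{$S$-arithmetic Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\gG}{\Gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\geps}{\varepsilon}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\actdim}{\operatorname{actdim}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title{Action Dimension of $S$-arithmetic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gG$ be an $S$-arithmetic group over a number field, with symmetric space $X$ and Euclidean building $B$. The smallest contractible manifold carrying a proper $\gG$-action has been expected to have dimension $\dim X+2\dim B$. We determine exactly when this holds for torsion-free $\gG$: either $X$ or $B$ is a point, or the algebraic group is $SL_2$ over $\qq$. For finite index subgroups of $SL_n(\zz[1/N])$, the formula is too small by at least $\lfloor (n-1)/2\rfloor$. For $SL_n(\zz[1/N])$ itself, we give a lower bound to which every prime factor of $N$ contributes $\dim X$.
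\end{abstract}

\section{Introduction}

For a discrete group $\gG$, the \emph{action dimension} $\actdim(\gG)$ is the least $m$ for which some contractible $m$-manifold carries a properly discontinuous $\gG$-action. This invariant was introduced by Bestvina, Kapovich, and Kleiner \cite{bkk}. It cannot increase when we pass to a subgroup. If $\gG$ has a finite classifying space of dimension $c$, then thickening it gives $\actdim(\gG)\le 2c$; see \cite{bkk}.

We are concerned with $S$-arithmetic groups. Throughout, $G$ is a simply connected, absolutely almost simple group over a number field $k$, the set $S$ is a finite set of finite places, and $\gG\subset G(k)$ is commensurable with $G(\mathcal O_S)$. Then $\gG$ acts properly on $X\times B$, where $X$ is the symmetric space of $G(k\otimes\rr)$ and $B$ is the Euclidean building of $G_S=\prod_{v\in S}G(k_v)$. The following conjecture is stated by Schreve in \cite{s18}, where it is attributed to \cite{bkk}.

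\begin{conj}
$\actdim(\gG)=\dim X+2\dim B$.
\end{conj}

When $B$ is a point, this is a theorem of Bestvina and Feighn \cite{bf}. When $X$ is a point and $\gG$ is torsion-free, it follows from Schreve's theorem on cocompact lattices in Euclidean buildings \cite{s18}. Schreve also proved that $\actdim(\gG)\ge\dim X+2\dim B$ in general, and equality for torsion-free groups is asserted in \cite{s18}.

We show that the opposite inequality is false in nearly every case where both factors are present.

\begin{theorem}\label{main1}
Let $\gG$ be a torsion-free $S$-arithmetic group. If $X$ is a point, if $B$ is a point, or if $k=\qq$ and $G=SL_2$, then $\actdim(\gG)=\dim X+2\dim B$. In every other case,
$$\actdim(\gG)\ge \dim X+2\dim B+1.$$
\end{theorem}

In particular, the conjecture cannot be repaired by passing to a subgroup of finite index. For some small groups, the new lower bound meets the upper bound given by thickening.

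\begin{corollary}\label{maincor}
Let $\gG$ be torsion-free, and let $s=|S|\ge1$. If $G=SL_3$ over $\qq$, then $\actdim(\gG)=4s+6$. If $G=SL_2$ over an imaginary quadratic field, then $\actdim(\gG)=2s+4$.
\end{corollary}

In higher rank the error is unbounded. Let $n\ge 3$, and let $N$ have $s\ge1$ distinct prime factors. For $SL_n(\zz[1/N])$ we have $\dim X=\binom n2+n-1$ and $\dim B=s(n-1)$.

\begin{theorem}\label{main2}
If $\gG$ has finite index in $SL_n(\zz[1/N])$, then
$$\actdim(\gG)\ge \dim X+2\dim B+\left\lfloor \frac{n-1}{2}\right\rfloor .$$
\end{theorem}

Once torsion is allowed, the conjectured value does not even have the right order of magnitude.

\begin{theorem}\label{main3}
$\actdim(SL_n(\zz[1/N]))\ge (s+1)\binom n2+s(n-1)$.
\end{theorem}

Each prime contributes $\dim X$ to this bound, where the conjecture allows it $2(n-1)$. The virtual cohomological dimension is $\binom n2+s(n-1)$, so no fixed multiple of it bounds the action dimension of these groups. We do not determine the exact action dimension outside the cases in Theorem \ref{main1} and Corollary \ref{maincor}.

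The lower bounds in \cite{bf} and \cite{s18} use the obstructor dimension of \cite{bkk}, which is a quasi-isometry invariant. Our argument also uses the way $\gG$ moves obstructors around. The projection of $\gG$ to $G_S$ is essentially dense, so a large finite piece of an obstructor in $B$ has an arithmetic stabilizer, and this stabilizer contains elements that reflect the obstructor. We keep track of these reflections with an equivariant Euler class. If $G$ is isotropic, the stabilizer is not cocompact on $X$, and the main technical step is to show that $X$ nevertheless behaves like a cocompact manifold in a range of degrees (Theorem \ref{thom}).

The closest earlier work is \cite{s21}. Kapovich and Kleiner \cite{kk} found torsion-free hyperbolic groups which uniformly embed in a contractible $3$-manifold but do not act properly on one, and in \cite{s21} Schreve used Wu's isotopy invariant to treat products of such groups. The odd integer in our proof of Theorem \ref{main1} is an invariant of the same kind. Divisibility of Euler classes is the standard tool of Fadell--Husseini index theory \cite{fh}, and the count in Theorem \ref{main3} is modelled on Borel's formula for elementary abelian groups \cite{borel}. Products of trees in higher rank spaces were constructed by Fisher and Whyte \cite{fw} and by Bensaid and Nguyen \cite{bn}; we need a version with prescribed symmetries.

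The sections are arranged as follows. Section \ref{vk} sets up the equivariant obstruction, and Section \ref{tripods} constructs symmetric obstructors in Euclidean buildings. Section \ref{bs} treats the symmetric space factor. The results above are proved in Section \ref{arith}.

\section{An Equivariant van Kampen Obstruction}\label{vk}

Cohomology has coefficients in $\ff_2$ unless others are displayed, and $H^*_\gG$ denotes Borel equivariant cohomology. We let $C=\zz/2$ act on any square $E\times E$ by exchanging the factors, and write $H^*(\gG\times C)=H^*(\gG)[w]$ with $w$ of degree one. A homomorphism $\chi:\gG\to\{\pm1\}$ is regarded as an element of $H^1(\gG)$. The diagonal is denoted by $\Delta$. If $\gG$ acts on a contractible manifold with boundary, we may pass to the interior.

Let $W$ be a contractible $m$-manifold with a $\gG$-action. The integral cohomology of the pair $(W\times W,W\times W-\Delta)$ is $\zz$ in degree $m$ and zero elsewhere. So $H^*_{\gG\times C}(W\times W,W\times W-\Delta)$ is a free $H^*(\gG)[w]$-module on a \emph{Thom class} $U_W$ of degree $m$. If $\gG$ preserves orientation, there is likewise a Thom class in $H^m_\gG(W\times W,W\times W-\Delta;\zz)$.

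\begin{definition}
The \emph{Euler class} $e_W\in H^*(\gG)[w]$ is the image of $U_W$ in $H^m_{\gG\times C}(W\times W)$.
\end{definition}

\begin{lemma}\label{monic}
The coefficient of $w^m$ in $e_W$ is $1$.
\end{lemma}

\begin{proof}
We may take $\gG$ trivial. If $e_W=0$, the exact sequence of the pair shows that $H^*(C)$ injects into $H^*_C(W\times W-\Delta)$. This is impossible, because $C$ acts freely on the finite dimensional manifold $W\times W-\Delta$.
\end{proof}

We next transfer $U_W$ to a space on which $\gG$ acts cocompactly.

\begin{definition}
Let $\gG$ act properly and cocompactly on a locally compact metrizable space $E$. A \emph{band} is a closed $\gG\times C$-invariant set $D$ with $\Delta\subset D\subset E\times E$ and $D/\gG$ compact. The last condition is equivalent to $D\cap(K\times E)$ being compact for every compact $K\subset E$.
\end{definition}

\begin{lemma}\label{pull}
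Suppose in addition that $E$ is contractible, that $\gG$ is virtually torsion-free, and that $\gG$ acts properly on $W$. Then there are a band $D$ and a class
$$u\in H^m_{\gG\times C}(E\times E,E\times E-D)$$
whose image in $H^m_{\gG\times C}(E\times E)$ is $e_W$. If $\gG$ is torsion-free and preserves the orientation of $W$, we can arrange that after forgetting $C$, the class $u$ is the reduction of a class $u_\zz\in H^m_\gG(E\times E,E\times E-D;\zz)$.
\end{lemma}

\begin{proof}
Let $\gG_0$ be a torsion-free normal subgroup of finite index, and let $\Sigma$ be a finite $m$-connected complex with a free action of $\gG/\gG_0$. If $\gG$ is torsion-free, take $\Sigma$ to be a point. The action on $E\times\Sigma$ is free and proper, and $W$ is contractible, so there is an equivariant map $f:E\times\Sigma\to W$. By cocompactness, $f$ is proper. Therefore
$$D=\{(x,y)\mid f(x,\sigma)=f(y,\sigma)\text{ for some }\sigma\in\Sigma\}$$
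is a band. Pull back the Thom classes along $(x,y,\sigma)\mapsto(f(x,\sigma),f(y,\sigma))$. Since $\Sigma$ is $m$-connected, removing this factor does not change equivariant cohomology in degree $m$.
\end{proof}

Suppose a group $\gL$ acts on $\rr^l$ by characters $\chi_1,\dots,\chi_l:\gL\to\{\pm1\}$, and $C$ acts by $-1$. The unit disk, relative to its boundary, has an equivariant Thom class, whose image in $H^*(\gL)[w]$ is $\prod(w+\chi_i)$. Our obstructors are built from the following disk.

\begin{example}
Let $Y$ be a \emph{tripod}, the union of three rays with a common endpoint. Let $Q_L\subset Y\times Y$ consist of the pairs of points that lie on different closed legs, each within distance $L$ of the center. This is a disk made of six squares, and the two points of any pair in $\partial Q_L$ are at distance at least $L$. Draw $Y$ in the plane with equal angles between the legs. Then $(a,b)\mapsto a-b$ identifies $Q_L$ with a star-shaped disk. The group $C$ acts by $-1$, and exchanging two legs acts by a reflection. So if $\gL$ exchanges two legs according to a character $\chi$, the Thom class of $(Q_L,\partial Q_L)$ maps to $w(w+\chi)$.
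\end{example}

\section{Tripods in Euclidean Buildings}\label{tripods}

We will map a product of $\dim B$ tripods into $B$, in such a way that elements of $G_S$ exchange legs. We start with a fact about root systems.

\begin{definition}
Let $\Phi$ be a reduced irreducible root system of rank $\rho$. Roots $\beta_1,\dots,\beta_\rho$ form a \emph{commuting basis} if they are linearly independent and no $\beta_i+\beta_j$ is a root.
\end{definition}

\begin{lemma}\label{roots}
Commuting bases exist. If $\rho\ge2$, there are a commuting basis and a root $\alpha$ such that $\sum_i\langle\beta_i,\alpha^\vee\rangle$ is odd.
\end{lemma}

\begin{proof}
There is nothing to prove if $\rho=1$. In type $C_\rho$, which includes $B_2$, take $2e_1,e_1+e_2,\dots,e_1+e_\rho$ and $\alpha=2e_2$.

In the other types, let $\theta$ be the highest root and $\Phi_1=\{\beta\in\Phi\mid\langle\beta,\theta^\vee\rangle=1\}$. Every root is $\pm\theta$, lies in $\pm\Phi_1$, or is orthogonal to $\theta$. It follows that the span of $\Phi_1\cup\{\theta\}$ is invariant under all reflections, so it is the whole space. Choose a basis $\theta,\beta_2,\dots,\beta_\rho$ with $\beta_i\in\Phi_1$. The sum $\theta+\beta_i$ is never a root. The sum $\beta_i+\beta_j$ can only be a root if it equals $\theta$, which independence rules out. So we have a commuting basis, and replacing $\beta_2$ by $\theta-\beta_2\in\Phi_1$ gives another. Their sums differ by $\theta-2\beta_2$. Outside type $C$ there is a long root $\alpha$ with $\langle\theta,\alpha^\vee\rangle=1$, and then one of the two bases has the required parity.
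\end{proof}

Fix $v\in S$ such that $G$ has rank $\rho\ge1$ over $F=k_v$, and let $T$ be a maximal $F$-split torus. By \cite[Th\'eor\`eme 7.2]{bt}, $T$ is a maximal torus of a split semisimple $F$-subgroup of $G$, whose root system $\Phi$ consists of the relative roots $\beta$ such that $2\beta$ is not a relative root. This system is reduced and irreducible. Let $x_\beta:F\to G(F)$ be its root homomorphisms.

We use the following facts about the building $B_v$; see \cite{tits}. The action of $G(F)$ is proper. The group $T(F)$ acts cocompactly by translations on an apartment $\mathbb A$. For $a\neq0$, the set of points of $\mathbb A$ fixed by $x_\beta(a)$ is a half-space whose wall is parallel to $\ker\beta$. As $a$ ranges over a bounded set, these half-spaces have a point in common.

Choose a commuting basis, and affine coordinates $y=(y_1,\dots,y_\rho)$ on $\mathbb A$ in which the half-space of $x_{\beta_i}(2)$ is $\{y_i\ge0\}$. View $Y$ as $\{\pm1\}\times\rr$ with the two copies of $[0,\infty)$ identified, and define
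$$\iota_v:Y^\rho\to B_v,\qquad \iota_v\big((\geps_1,y_1),\dots,(\geps_\rho,y_\rho)\big)=x_{\beta_1}(\geps_1)\cdots x_{\beta_\rho}(\geps_\rho)\,y .$$
This is well defined, since the root groups commute and $x_{\beta_i}(2)$ fixes $y$ when $y_i\ge0$.

\begin{lemma}\label{iota}
If $t\in T(F)$ and $t^2=1$, let $t$ act on $Y^\rho$ by multiplying each $\geps_i$ by $\beta_i(t)$. Then $\iota_v$ commutes with $t$. Moreover, if $d(a_\nu,b_\nu)\to\infty$ in $Y^\rho$, then $d(\iota_va_\nu,\iota_vb_\nu)\to\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $t$ fixes $\mathbb A$ pointwise and $tx_\beta(a)t^{-1}=x_\beta(\beta(t)a)$.

For the second, suppose that $d(\iota_va_\nu,\iota_vb_\nu)$ is bounded along a subsequence. We may assume that $a_\nu=(\geps,y^\nu)$ and $b_\nu=(\geps',z^\nu)$, with $\geps$ and $\geps'$ constant. Fix $o\in\mathbb A$, and choose $t_\nu,t'_\nu\in T(F)$ moving $o$ to within bounded distance of $y^\nu$ and $z^\nu$. Put $h=\prod x_{\beta_i}(\geps_i'-\geps_i)$. By properness, the elements
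$$t_\nu^{-1}ht'_\nu=(t_\nu^{-1}ht_\nu)(t_\nu^{-1}t'_\nu)$$
are bounded in the closed subgroup $\prod x_{\beta_i}(F)\rtimes T(F)$. Hence both factors are bounded. The second factor shows that $y^\nu-z^\nu$ is bounded. The first shows that $t_\nu^{-1}x_{\beta_i}(2)t_\nu$ is bounded whenever $\geps_i\ne\geps_i'$. For such $i$, the half-spaces $t_\nu^{-1}\{y_i\ge0\}$ have a common point, so $y^\nu_i$ is bounded below. Together these bound $d(a_\nu,b_\nu)$, a contradiction.
\end{proof}

From now on, $r=\dim B$. Taking the product over the places of $S$ at which $G$ is isotropic, we obtain a map
$$\iota:Y^r\to B.$$
Let $A\subset G_S$ be the finite group of elements of order at most two in the product of the chosen tori. Then $\iota$ is $A$-equivariant, where $A$ exchanges two legs of the $i^{th}$ tripod according to a character $\chi_i$, the restriction of the $i^{th}$ chosen root. We regard $Q_L^r$ as a subset of $Y^r\times Y^r$. By Lemma \ref{iota}, for any $R$ and all large $L$, the map $\iota\times\iota$ sends $\partial (Q_L^r)$ into
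$$\mathcal F_R=\{(b,b')\in B\times B\mid d(b,b')>R\}.$$

In rank one there may be no element of $A$ which exchanges two legs. The next lemma will serve instead.

\begin{lemma}\label{cocycle}
Let $F$ be a finite extension of $\qq_p$. Every alternating, $SL_2(F)$-invariant, $\zz$-valued cocycle $c$ on triples of distinct points of $\mathbb P^1(F)$ is zero.
\end{lemma}

\begin{proof}
Put $f(a)=c(\infty,0,a)$ for $a\ne0$. Then $c(\infty,x,y)=f(y-x)$, and it suffices to show that $f=0$. We have $f(-a)=-f(a)$ and $f(t^2a)=f(a)$. Suppose $a$, $b$, and $a+b$ are nonzero. Computing $c(0,a,a+b)$ first by the cocycle identity and then by applying $z\mapsto-1/z$, we get
$$f(a)+f(b)-f(a+b)=f\big(ab(a+b)\big).$$
Let $M$ be the group of all $x\in F^\times$ with $f(xa)=f(a)$ for every $a$. It contains the squares. If $x,y\in M$ and $x+y\ne0$, the identity applied to $xa$ and $ya$ gives $2f(a)=2f((x+y)a)$, so $x+y\in M$. Now $-1$ is a sum of squares in $F$, and in a shortest such sum no partial sum vanishes. Thus $-1\in M$, and $f=-f$.
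\end{proof}

\section{Borel--Serre Compactifications}\label{bs}

Let $d=\dim X$, let $q$ be the $k$-rank of $G$, and let $Z$ be the Borel--Serre partial compactification of $X$. We recall its properties from \cite{bs1} and \cite{bs2}. It is a contractible manifold with boundary, with interior $X$, and $G(k)$ acts on it. The action preserves orientation, since $G(k\otimes\rr)$ is connected. Arithmetic groups act properly and cocompactly on $Z$, and $S$-arithmetic groups act properly and cocompactly on $Z\times B$. A torsion-free $S$-arithmetic group has a finite classifying space, and its cohomological dimension is $d-q+r$.

If $q=0$, then $Z=X$. Otherwise $\partial Z$ is covered by closed faces, one for each maximal parabolic $k$-subgroup. The nonempty intersections of these faces are contractible, and the nerve of the cover is the Tits building. So $H_*(Z,\partial Z;\zz)$ is concentrated in degree $q$, where it is the Steinberg module $\St$. By the Solomon--Tits theorem, $\St$ is a free module over the group ring of $U_P(k)$, where $U_P$ is the unipotent radical of any parabolic $k$-subgroup $P$.

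\begin{definition}
For a proper parabolic $k$-subgroup $P$, let $c(P)$ be the number of maximal parabolic $k$-subgroups containing $P$, and let $h(P)=\dim_\rr U_P(k\otimes\rr)$. Set
$$\delta=\min_P\,\big(h(P)-c(P)\big),$$
with $\delta=\infty$ if $q=0$.
\end{definition}

\begin{lemma}\label{delta}
We have $\delta\ge0$, with equality only if $k=\qq$ and $G=SL_2$. For $SL_n$ over $\qq$, we have $\delta=n-2$.
\end{lemma}

\begin{proof}
The Lie algebra of $U_P$ contains the root spaces of $c(P)$ simple relative roots, and also that of the highest root. So $h(P)\ge c(P)$. If equality holds, then the highest root is simple, $k=\qq$, and $\dim U_P=1$. This forces $G=SL_2$. For $SL_n$, a maximal parabolic subgroup has $h\ge n-1$, with equality for the stabilizer of a line. Splitting a diagonal block in two raises $c$ by one and $h$ by at least one.
\end{proof}

We will work with neat groups. Every $S$-arithmetic group has a neat subgroup of finite index. Neat groups are torsion-free, and neatness passes to subgroups and to images under algebraic homomorphisms. For a neat arithmetic group $\gL\subset G(k)$, define
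$$\mathcal H^i_\gL=\varinjlim_D H^i_\gL(Z\times Z,Z\times Z-D),$$
where $D$ runs over the bands for $\gL$, and define $\mathcal H^i_{\gL\times C}$ in the same way. Pushing $Z$ into its interior along an invariant collar shows that the pairs $(Z\times Z,Z\times Z-\Delta)$ and $(X\times X,X\times X-\Delta)$ have the same equivariant cohomology. So the Thom class $U_X$ defines an element of these limits.

\begin{theorem}\label{thom}
For $i<d+\delta$, multiplication by $U_X$ gives isomorphisms
$$H^{i-d}(\gL;\zz)\cong\mathcal H^i_\gL(\zz)\qquad\text{and}\qquad H^{i-d}(\gL\times C)\cong\mathcal H^i_{\gL\times C}.$$
\end{theorem}

\begin{proof}
We show that, with coefficients in $\zz$ or $\ff_2$, the map
\begin{equation}\label{compare}
H^i_\gL(Z\times Z,Z\times Z-\Delta)\to\mathcal H^i_\gL
\end{equation}
is bijective for $i<d+\delta$ and injective for $i=d+\delta$. This means that the mapping cone has no cohomology below degree $d+\delta$. The Hochschild--Serre spectral sequence then gives the same vanishing for $\gL\times C$, and both statements follow.

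The target of \eqref{compare} is $H^i_c((Z\times Z)/\gL)$. Let $Z_0\subset X$ be the complement of an invariant open collar of $\partial Z$. Replacing the first factor by $Z_0$ changes neither side. The map then factors as
$$H^i_\gL(Z_0\times X,Z_0\times X-\Delta)\to H^i_c((Z_0\times X)/\gL)\to H^i_c((Z_0\times Z)/\gL).$$
The first arrow is an isomorphism: we have bundles over the compact space $Z_0/\gL$, and on each fiber the map is the isomorphism $H^*(X,X-x)\to H^*_c(X)$. The second arrow lies in a long exact sequence with third term $H^i_c(M)$, where $M=(Z_0\times\partial Z)/\gL$. So we must show that $H^i_c(M)=0$ for $i<d+\delta$. We may assume $q\ge1$.

The space $M$ is an oriented $(2d-1)$-manifold with boundary $(\partial Z_0\times\partial Z)/\gL$. By Poincar\'e--Lefschetz duality,
$$H^i_c(M)\cong H^\gL_{2d-1-i}\big((Z_0,\partial Z_0)\times\partial Z\big)\cong H^\gL_{2d-1-i-q}(\partial Z;\St),$$
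where $\St$ is taken with the chosen coefficients. The cover of $\partial Z$ by faces gives a spectral sequence converging to the last group. Its first page is the sum, over $\gL$-conjugacy classes of proper parabolic $k$-subgroups $P$, of the groups $H_b(\gL\cap P;\St)$ placed in total degree $b+c(P)-1$.

Since $\St$ is free over $\gL\cap U_P$, these are homology groups of $\gL_P=(\gL\cap P)/(\gL\cap U_P)$, with coefficients in the coinvariants of $\St$. The group $\gL_P$ is a torsion-free arithmetic subgroup of $P/U_P$. The open face of $P$ has dimension $d-c(P)$, so the symmetric space of $\gL_P$ has dimension $d-c(P)-h(P)$. The semisimple $k$-rank of $P/U_P$ is $q-c(P)$. By \cite{bs1}, the cohomological dimension of $\gL_P$ is the difference of these numbers, namely $d-q-h(P)$.

The spectral sequence therefore vanishes in total degree greater than $d-q-1-\delta$. Finally, $2d-1-i-q>d-q-1-\delta$ exactly when $i<d+\delta$.
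\end{proof}

\section{$S$-arithmetic groups}\label{arith}

We now combine the two factors. Suppose that $\gG$ acts properly on a contractible $m$-manifold $W$. Apply Lemma \ref{pull} to $E=Z\times B$ to obtain $D$ and $u$. Since $D/\gG$ is compact, there is an $R$ such that the projection of $D$ to $B\times B$ misses $\mathcal F_R$.

Choose commuting bases as in Section \ref{tripods}. Take $L$ so large that $\iota\times\iota$ sends the boundary of $Q=Q_L^r$ into $\mathcal F_R$, and define
$$\Psi:Z\times Z\times Q\to E\times E,\qquad \Psi(z,z',(a,b))=\big((z,\iota a),(z',\iota b)\big).$$
Then $\Psi(Z\times Z\times\partial Q)$ misses $D$.

The points $\iota a$ and $\iota b$ which occur here lie in a compact subset of $B$. Choose a compact open subgroup $J\subset G_S$ which fixes them all, is normalized by $A$, and meets $A$ trivially. Then
$$\gL=\gG\cap AJ$$
is an arithmetic group. It maps to $A=AJ/J$, so the $\chi_i$ are characters of $\gL$, and $\Psi$ is $\gL\times C$-equivariant. Since $Q$ is compact, the projection $D'$ of $\Psi^{-1}(D)$ to $Z\times Z$ is a band for $\gL$. Let $U_Q$ be the Thom class of $(Q,\partial Q)$.

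\begin{lemma}\label{divide}
Suppose that $\gG$ is neat and $m=d+2r+g$ with $g<\delta$. Then there is a class $b\in H^g(\gL\times C)$ such that, after enlarging $D'$, we have $\Psi^*u=b\,U_X\times U_Q$. Consequently,
$$e_W=b\,e_X\prod_{i=1}^r w(w+\chi_i)\qquad\text{in }H^*(\gL)[w].$$
In particular $g\ge0$, and $b=1$ if $g=0$.
\end{lemma}

\begin{proof}
The class $\Psi^*u$ lies in the equivariant cohomology of the pair
$$(Z\times Z,Z\times Z-D')\times(Q,\partial Q).$$
By the Thom isomorphism for $Q$, it equals $a\times U_Q$ for a class $a$ of degree $d+g$. By Theorem \ref{thom}, $a=b\,U_X$ in $\mathcal H^{d+g}_{\gL\times C}$. Passing to absolute cohomology gives the displayed formula, and $b\ne0$ by Lemma \ref{monic}.
\end{proof}

Since $\delta\ge0$, this recovers Schreve's inequality $\actdim(\gG)\ge d+2r$. To go further, we need elements of $\gG$ that move the tripods.

\begin{lemma}\label{dense}
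If $d>0$, the closure $\overline\gG$ of $\gG$ in $G_S$ contains every root group $x_\beta(k_v)$.
\end{lemma}

\begin{proof}
As $G$ is simply connected and $G(k\otimes\rr)$ is noncompact, $G(\mathcal O_S)$ is dense in $G_S$ by strong approximation \cite[Theorem 7.12]{pr}. So $\overline\gG$ has finite index in $G_S$, and hence contains every divisible subgroup.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

We begin with the cases of equality, where only the upper bound remains. If $r=0$, then $\gG$ acts properly on $X$. If $d=0$, then $B/\gG$ is a finite classifying space of dimension $r$. Suppose $G=SL_2$ over $\qq$ and $r\ge 1$. If $r=1$, then $\gG$ is the fundamental group of a finite graph of finitely generated free groups. If $r\ge2$, then $\gG$ has cohomological dimension $r+1\ge3$, and the theorem of Eilenberg--Ganea and Wall applies \cite[VIII.7]{brown}. In both cases there is a finite classifying space of dimension $r+1$, so $\actdim(\gG)\le 2+2r$.

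In all other cases $d>0$, $r>0$, and $\delta\ge1$. Assume for a contradiction that $m=d+2r$. After passing to a subgroup of finite index, $\gG$ is neat and preserves the orientation of $W$.

\begin{lemma}\label{ell}
There is a $\overline\gG$-invariant homomorphism $\ell:H_{2r}(B\times B,\mathcal F_R;\zz)\to\zz$ which is odd on the class $[Q]$ represented by $\iota\times\iota:Q\to B\times B$.
\end{lemma}

\begin{proof}
Represent a class $\zeta$ by a relative cycle in $K\times K$, where $K\subset B$ is compact and nonempty. The pointwise stabilizer $\gL_K$ of $K$ in $\gG$ is an arithmetic group. As above, for some band $D_K$, the class $u_\zz$ restricts to a $\gL_K$-equivariant class of the pair
$$(Z\times Z,Z\times Z-D_K)\times\big(K\times K,(K\times K)\cap\mathcal F_R\big).$$
Since $\gL_K$ acts trivially on the second pair, we can take the slant product with the cycle. The result lies in $\mathcal H^d_{\gL_K}(\zz)$. By Theorem \ref{thom}, this group is infinite cyclic on $U_X$, and we write the slant product as $\ell(\zeta)U_X$.

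Restriction to a subgroup of finite index preserves $U_X$, so enlarging $K$ does not change the answer. Hence $\ell$ is a well-defined homomorphism. It is $\gG$-invariant, because $u_\zz$ and $U_X$ are $\gG$-equivariant classes. Each $\zeta$ has open stabilizer in $G_S$, so $\ell$ is also $\overline\gG$-invariant. By Lemma \ref{divide} we have $\Psi^*u=U_X\times U_Q$, and so $\ell([Q])$ is odd.
\end{proof}

Suppose first that $G$ has rank at least two at some $v\in S$. At this place, use the commuting basis and the root $\alpha$ of Lemma \ref{roots}. The element $t=\alpha^\vee(-1)$ of $A$ is a product of elements of root groups, so it lies in $\overline\gG$. It acts on $Q$ by reflecting an odd number of the factors $Q_L$. Thus $\ell([Q])=\ell(t[Q])=-\ell([Q])$, which contradicts Lemma \ref{ell}.

Otherwise $G$ has rank one at some $v\in S$, and $B_v$ is a tree. The root groups generate an image of $SL_2(k_v)$ inside $\overline\gG$. The orbit of an end of $\mathbb A$ under this group is a copy of $\mathbb P^1(k_v)$, and $\iota_v(Y)$ is a geodesic tripod whose three ends lie in this orbit.

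Fix a vertex of $B_v$, and let $\pi_\xi$ be the ray from this vertex to the end $\xi$, regarded as a locally finite $1$-chain. Write $a\wedge b=a\times b-b\times a$. For distinct ends $\xi,\eta,\omega$, put
$$z(\xi,\eta,\omega)=(\pi_\eta-\pi_\xi)\wedge(\pi_\omega-\pi_\xi)=\pi_\xi\wedge\pi_\eta+\pi_\eta\wedge\pi_\omega+\pi_\omega\wedge\pi_\xi .$$
The first expression shows that $z(\xi,\eta,\omega)$ is a locally finite cycle in $B_v\times B_v$ which does not depend on the vertex. The second shows that $z$ is an alternating cocycle. Taking the vertex to be the center of the tripod spanned by the three ends, we see that $z(\xi,\eta,\omega)$ is the fundamental cycle of the plane $\bigcup_LQ_L$ for that tripod. Only finitely many of its squares contain a pair of points at distance at most $R$, so it determines a class relative to the pairs at distance greater than $R$.

Take the cross product of this class with the factors of $Q$ belonging to the other places, and apply $\ell$. We obtain an alternating $SL_2(k_v)$-invariant cocycle on $\mathbb P^1(k_v)$. Its value on the ends of $\iota_v(Y)$ is $\pm\ell([Q])$, which is odd. This contradicts Lemma \ref{cocycle}, and completes the proof. \qed

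\begin{proof}[Proof of Corollary \ref{maincor}]
For $SL_3$ we have $(d,q,r)=(5,2,2s)$, and for $SL_2$ over an imaginary quadratic field we have $(d,q,r)=(3,1,s)$. In both cases the cohomological dimension $d-q+r$ is at least three, so there is a finite classifying space of that dimension. Also $2(d-q+r)=d+2r+1$. Now apply Theorem \ref{main1}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $j=\lfloor(n-1)/2\rfloor$, so that $j\le n-2=\delta$. We may assume that $\gG$ is neat. Suppose that $m=d+2r+g$ with $g<j$, so Lemma \ref{divide} applies. Fix a prime $p$ dividing $N$. At $p$, use the diagonal torus and the commuting basis
$$\beta_a=(-1)^a(e_a-e_{a+1}),\qquad 1\le a\le n-1.$$

For $1\le i\le j$, let $H_i$ be the copy of $SL_2$ on the coordinates $2i-1$ and $2i$. Let $t_i\in A$ be the element which is $-1\in H_i(\qq_p)$ at $p$ and trivial at the other primes. By Lemma \ref{dense}, $\gG\cap H_i$ is dense in $\prod_{v\in S}H_i(\qq_v)$. This product is perfect, so the commutator subgroup of $\gG\cap H_i$ is also dense. Choose $\gamma_i$ in this commutator subgroup with $\gamma_i\in t_iJ$.

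The $\gamma_i$ commute, so they define a homomorphism $\phi:\zz^j\to\gL$. As a map to $\gG$, it factors through $\prod_i(\gG\cap H_i)$, and each $\zz\to\gG\cap H_i$ is zero on homology in positive degrees. By the K\"unneth formula, $\phi^*$ kills every class of positive degree that comes from $H^*(\gG)$. Both $e_W$ and $e_X$ are defined over $\gG$, so Lemma \ref{monic} gives $\phi^*e_W=w^m$ and $\phi^*e_X=w^d$.

Let $x_1,\dots,x_j$ be the standard basis of $H^1(\zz^j)$, and set $x_{j+1}=0$. For $i\le j$, the character of $\beta_{2i}$ pulls back to $y_i=x_i+x_{i+1}$. The characters of all the other tripods pull back to zero. So Lemma \ref{divide} gives
$$w^m=\phi^*b\cdot w^{d+2r-j}\prod_{i=1}^j(w+y_i).$$
Since $y_i^2=0$, multiplying by $\prod(w+y_i)$ yields
$$w^m\prod_{i=1}^j(w+y_i)=\phi^*b\cdot w^{d+2r+j}.$$
The $y_i$ form a basis, so the coefficient of $w^m$ on the left is $y_1\cdots y_j\ne0$. On the right it is zero, as $m<d+2r+j$. This is a contradiction. \qed

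\subsection{Proof of Theorem \ref{main3}}

Let $\gG=SL_n(\zz[1/N])$, and let $A_0\subset\gG$ be the group of diagonal matrices with entries $\pm1$. We use the diagonal torus at every prime, so that $A_0\subset A$ and $A_0\subset\gL$. Write $\chi_{ab}$ for the restriction of the root $e_a-e_b$ to $A_0$.

Here $m$ can be far outside the range of Theorem \ref{thom}, so we replace $Z\times Z$ by an explicit disk. Let $V\subset SL_n(\rr)$ be the upper unitriangular group, let $\mathfrak v$ be its Lie algebra, and let $o\in X$ be the point fixed by $SO(n)$. The map
$$\kappa:\mathfrak v\to Z\times Z,\qquad \kappa(\xi)=(\exp(\xi)o,\exp(-\xi)o)$$
is $A_0\times C$-equivariant, where $C$ acts on $\mathfrak v$ by $-1$.

We claim that $\kappa^{-1}(D')$ is compact. The group $V\cap\gL$ is cocompact in $V$ and acts properly on $Z$, so the orbit map $V\to Z$ is proper. If $\kappa(\xi)\in D'$, choose $\lambda\in V\cap\gL$ with $\lambda\exp(\xi)$ in a fixed compact set. Since $D'$ is a band, $\lambda\exp(-\xi)$ also lies in a fixed compact set. So $\exp(-2\xi)$ is bounded, which proves the claim.

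Let $O\subset\mathfrak v$ be a large invariant ball. Composing $\kappa\times\mathrm{id}$ with $\Psi$ gives an $A_0\times C$-equivariant map $O\times Q\to E\times E$ which sends the boundary off $D$. The pullback of $u$ is a multiple of the Thom class of this disk. Therefore, in $H^*(A_0)[w]$,
\begin{equation}\label{factor}
\prod_{a<b}(w+\chi_{ab})\cdot\prod_{i=1}^r w(w+\chi_i)\quad\text{divides}\quad e_W .
\end{equation}
This holds for every choice of commuting bases, while $e_W$ does not depend on the choice.

The ring $H^*(A_0)[w]$ is a polynomial ring over $\ff_2$, and $e_W$ is a nonzero element of degree $m$. If $n\ne4$, the characters $\chi_{ab}$ with $a<b$ are distinct and nonzero. Given $a<b$, use the commuting basis $\{e_a-e_c\mid c\ne a\}$ at all $s$ primes. Then \eqref{factor} shows that $w^r$ and $(w+\chi_{ab})^{s+1}$ divide $e_W$. By unique factorization,
$$m\ge r+(s+1)\binom n2 .$$
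If $n=4$, the six characters are nonzero and coincide in pairs: $\chi_{ab}=\chi_{a'b'}$ when $\{a,b,a',b'\}=\{1,2,3,4\}$. The commuting basis $e_a-e_b$, $e_{a'}-e_b$, $e_{a'}-e_{b'}$ shows that $(w+\chi_{ab})^{2(s+1)}$ divides $e_W$, and we get the same bound. \qed

\begin{remark}
The number $\dim X+2\dim B$ is the correct value of the two coarse invariants of \cite{bkk}, the obstructor dimension and the uniformly proper dimension. The lower bound is proved in \cite{s18}. For the upper bound, $G_S$ contains a torsion-free cocompact lattice \cite{bh}. This lattice is quasi-isometric to $B$ and acts properly on a contractible $2r$-manifold $W'$, so $\gG$ uniformly embeds in $X\times W'$. Theorem \ref{main2} therefore gives irreducible lattices for which the action dimension of every finite index subgroup exceeds both coarse invariants by an arbitrarily large amount. We do not know whether the bounds in Theorems \ref{main2} and \ref{main3} have the correct growth in $n$ and $s$.
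\end{remark}

\end{document}
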